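\documentclass[aps,onecolumn,amsfonts,amsmath,amssymb]{revtex4}
\begin{document}

\title{Vortex Lattices, Flux Quantization and Lorentz Invariance Violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pure $SU(2)$ Yang-Mills theory with a Chern-Simons term along the space-like vector $\theta_\mu=(0,0,0,\theta)$ is shown to have smooth static vortex lattices, with no Higgs field, source or cutoff. For every $\theta\neq0$ and every lattice in the transverse plane there are infinitely many inequivalent periodic solutions. For cells of large area $L^2$, the solutions of bounded energy carry a quantized magnetic flux and obey a bound of Bogomol'nyi type. The bound is asymptotically attained: the least tension per cell is $2\pi\theta^2/g^2$ plus a positive term of order $L^{-2}$. Isolated vortices of finite tension do not exist. The lattices also solve topologically massive Yang-Mills theory in $2+1$ dimensional Minkowski space.
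\end{abstract}
\maketitle

\section{Introduction}

A Chern-Simons term contracted with a constant vector is one of the simplest ways to break Lorentz invariance in a gauge theory \cite{cfj}. It also arises in the theory of noncommutative fields, where the momenta have a nonzero Poisson bracket \cite{ncf}. Since the term supplies a mass scale, one may ask whether it produces static structures made of gluons alone.

This question was addressed by Falomir, Gamboa, L\'opez-Sarri\'on, M\'endez and da Silva \cite{fal}. They derived the non-Abelian theory from the deformed brackets and gave a vortex with profile $e^{-\alpha x_0}K_1(M\rho)$. That solution is singular on its axis, its electric energy diverges, and its amplitude is arbitrary. It therefore determines no tension.

For fields independent of $x^3$ and with $A_3=0$, the model reduces to topologically massive Yang-Mills theory \cite{djt}, whose symmetric solutions were studied in \cite{dv}. Smooth periodic Chern-Simons vortices and condensates are known in many models with scalar matter \cite{higgs}. Without matter, lattices of condensed gluons have been proposed as models of the quantum vacuum, both in Yang-Mills theory \cite{ao} and with a Chern-Simons mass (see \cite{sz} and the work cited there). We know of no earlier proof that the classical source-free equations have vortex lattices, and of no determination of their tension.

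Some notation is needed to state the results. We take $\theta>0$, since a reflection reverses its sign. We write a lattice in the $(x^1,x^2)$ plane as $\Lambda=L\Lambda_0$, where the shape $\Lambda_0$ has unit cell area. A \emph{periodic solution} is a real smooth solution, independent of $x^0$ and $x^3$ and with $A_3=0$, on the torus $\Sigma=\mathbb{R}^2/\Lambda$, with or without 't~Hooft twist \cite{twist}. It lifts to a smooth solution on all of Minkowski space. Its tension (energy per unit length) per cell is denoted by $E/g^2$. We prove four statements.

1) There are constants $N_0$ and $C_N$, determined by $\Lambda_0$, such that for all $\theta>0$, $L>0$ and integers $N\geq N_0$ there is a periodic solution with
\begin{equation}
\frac{\pi^2}{L^2}\leq E_N\leq 2\pi\theta^2+\frac{C_N}{L^2}. \label{R1}
\end{equation}
At fixed $\theta$ and $L$ one has $E_N\to\infty$ as $N\to\infty$.

2) Given $K$ and $\Lambda_0$, the following holds for all sufficiently large $\theta L$. In every periodic solution with $0<E\leq K\theta^2$, the field $A_0$ vanishes nowhere, the 't~Hooft magnetic flux along its color direction is $-2\pi k$ per cell with an integer $k\geq1$, and
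\begin{equation}
E\geq 2\pi k\,\theta^2+\frac{\pi^2k^2}{4L^2}. \label{R2}
\end{equation}

3) For large $\theta L$, the infimum $E_{\min}$ of $E$ over all periodic solutions with $E>0$ satisfies
\begin{equation}
2\pi\theta^2+\frac{\pi^2}{4L^2}\leq E_{\min}\leq 2\pi\theta^2+\frac{C_{N_0}}{L^2}. \label{R3}
\end{equation}
For fixed $N$ and large $\theta L$, the solution in 1) has one flux quantum per cell, and $\Lambda$ is its exact lattice of periods.

4) A smooth solution that is periodic in (or independent of) $x^0$ and $x^3$, and has finite mean energy per unit length on the whole transverse plane, is pure gauge.

Statements 1)--3) are the main result. Statement 4) explains why a lattice is needed. It adapts the virial argument of Deser, Coleman and Pagels \cite{virial}, which was applied to CPT-even Lorentz violation in \cite{cm}.

The existence proof rests on an observation of Asorey, Falceto, L\'opez and Luz\'on \cite{asorey}, made in the quantum theory: the Chern-Simons Gauss law excludes reducible fields with magnetic charge. Classically these fields form an infinite potential barrier, and we obtain solutions from spheres that link the barrier. The technique is circle-equivariant minimax theory \cite{index}. Related constructions for the Ginzburg-Landau equations appear in \cite{no}.

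\section{The modified Yang-Mills equations}

This section collects the identities used later and proves statement 4). The metric is $\eta={\rm diag}(-1,1,1,1)$, $\epsilon^{0123}=1$, and $i,j=1,2$. We identify $su(2)$ with $\mathbb{R}^3$ and absorb $g$ into the potential, so that $D_\mu=\partial_\mu+A_\mu\times$. The field equations of \cite{fal} are
\begin{equation}
D_\nu F^{\mu\nu}=\theta_\nu\tilde F^{\mu\nu},\qquad
\tilde F^{\mu\nu}=\tfrac12\epsilon^{\mu\nu\rho\sigma}F_{\rho\sigma}. \label{eom}
\end{equation}
The tensor $T^{\mu\nu}=F^{\mu\alpha}\cdot F^\nu{}_\alpha-\frac14\eta^{\mu\nu}F_{\alpha\beta}\cdot F^{\alpha\beta}$ obeys $|T^{\mu\nu}|\leq T^{00}$ and
\begin{equation}
\partial_\mu T^{\mu\nu}=\tfrac14\theta^\nu F_{\alpha\beta}\cdot\tilde F^{\alpha\beta},\qquad
T^{11}+T^{22}=|F_{12}|^2+|F_{03}|^2. \label{stress}
\end{equation}
In particular $\partial_\mu T^{\mu j}=0$.

Consider a solution as in 4), and let $\chi$ be a compactly supported function on the transverse plane, equal to $1$ on the unit disc. Multiply $\partial_\mu T^{\mu j}=0$ by $x^j\chi(x/R)$ and integrate over the plane and one period of $(x^0,x^3)$. The terms containing $\partial\chi$ are bounded by a multiple of $\int_{|x|>R}T^{00}$, which tends to zero. Hence $\int(T^{11}+T^{22})=0$, and $F_{12}=F_{03}=0$. For $\alpha=0,3$, Eq.~(\ref{eom}) and the Bianchi identity now give
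\[
D_jF_{j\alpha}=0,\qquad \epsilon_{ij}D_iF_{j\alpha}=0 .
\]
On each transverse plane the connection is flat, so in a parallel frame the $F_{j\alpha}$ are harmonic. They are square integrable on almost every plane, and so they vanish. Thus $F_{\mu\nu}=0$, which is statement 4).

We turn to periodic solutions. With $\phi=A_0$ and $B=F_{12}$, Eq.~(\ref{eom}) becomes
\begin{eqnarray}
D_jD_j\phi&=&\theta B, \label{gauss}\\
D_i(B-\theta\phi)&=&-\epsilon_{ij}\,\phi\times D_j\phi, \label{ampere}
\end{eqnarray}
and $E=\frac12\int(|B|^2+|D\phi|^2)$. The fields $\phi$ and $B$ are sections of an oriented Euclidean bundle of rank three over $\Sigma$. Integrals are over $\Sigma$ unless indicated otherwise.

Multiply (\ref{ampere}) by $D_i\phi$ and integrate. By (\ref{gauss}) the left side gives $-\theta\int B\cdot(B-\theta\phi)=-2\theta E$, so that
\begin{equation}
\theta E=-\int\phi\cdot(D_1\phi\times D_2\phi). \label{cubic}
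\end{equation}
Every solution with $E>0$ is therefore non-Abelian. The right side is at most $E\max|\phi|$, so such a solution also has
\begin{equation}
\max|\phi|\geq\theta. \label{max}
\end{equation}

Next, let $n$ be a unit section and $A$ any connection. On the plane bundle $n^\perp$ let $J=n\times$, and let $\nabla$ be the projection of $D$, which commutes with $J$. Put
\[
w_j=D_jn,\qquad v=w_2+Jw_1,\qquad B=b\,n+\beta\quad(\beta\perp n).
\]
The pair $(\nabla,w)$ determines $A$ and may be chosen freely; $w$ is the charged gluon field. The curvature of $\nabla$ is the 't~Hooft field $f=b-n\cdot(w_1\times w_2)$ \cite{thooft}. Its flux is
\begin{equation}
\int f=-2\pi k,\qquad k\in\mathbb{Z}. \label{flux}
\end{equation}
The parity of $k$ is the second Stiefel-Whitney number of the bundle, so $k$ is odd for every $n$ in the twisted sector.

We have $|v|^2=|w|^2+2n\cdot(w_1\times w_2)$, where $|w|^2=|w_1|^2+|w_2|^2$. Also, $[D_1,D_2]n=B\times n$ gives $\nabla_1w_2-\nabla_2w_1=-J\beta$. Consequently
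\begin{equation}
b=f+\tfrac12(|v|^2-|w|^2),\qquad (\nabla_2-J\nabla_1)v=\nabla_jw_j-\beta. \label{kin}
\end{equation}
If $\phi=rn$, the components of (\ref{gauss}) along and orthogonal to $n$ are
\begin{equation}
\Delta r-r|w|^2=\theta b,\qquad r\nabla_jw_j+2\,\partial_jr\,w_j=\theta\beta. \label{gn}
\end{equation}
Integrating the first of these, and using (\ref{flux}) and (\ref{kin}), gives
\begin{equation}
2\pi\theta k=\int\left[\left(r-\tfrac{\theta}{2}\right)|w|^2+\tfrac{\theta}{2}|v|^2\right]. \label{sum}
\end{equation}
Since $|D\phi|^2=|\partial r|^2+r^2|w|^2$, we arrive at the exact formula
\begin{equation}
E=2\pi k\theta^2+\frac12\int\left[|B|^2+|\partial r|^2+(r-\theta)^2|w|^2-\theta^2|v|^2\right]. \label{bog}
\end{equation}
Only the last term prevents this from being a Bogomol'nyi bound. It will be controlled in Sec.~IV.

\section{Periodic solutions for every lattice}

Here we prove statement 1). We work in the twisted sector, with connections $A=(A_1,A_2)$ of Sobolev class $H^1$ and gauge transformations of class $H^2$. Fix a point $x_*\in\Sigma$, and call a gauge transformation \emph{based} if it is the identity at $x_*$.

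We use Uhlenbeck's theorem \cite{uhl}: on a closed surface, a sequence of connections with bounded $\|B\|_2$ has a subsequence that converges weakly in $H^1$, and hence strongly in $L^4$, after gauge transformations. These transformations can be taken based. To see this, compose them with $\exp(\chi\xi_l)$, where $\chi$ is a fixed cutoff around $x_*$ and the bounded constants $\xi_l\in so(3)$ cancel their values at $x_*$, and pass to a further subsequence.

\emph{The effective potential.} Define
\begin{equation}
S(A,\phi)=\int\left[\tfrac12|B|^2-\tfrac12|D\phi|^2-\theta\,\phi\cdot B\right],\qquad
V(A)=\sup_{\phi\in H^1}S(A,\phi).
\end{equation}
Then $V$ is gauge invariant and $V\geq\frac12\|B\|_2^2$. Each $S(\cdot,\phi)$ is lower semicontinuous under weak $H^1$ convergence, so $V$ is too.

Call $A$ \emph{reducible} if $Dn=0$ for some unit section $n$. In that case $b=f$ and $S(A,tn)=\frac12\|B\|_2^2+2\pi\theta kt$ with $k$ odd. Together with the Schwarz inequality, this gives
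\begin{equation}
V(A)=\infty\quad\mbox{and}\quad \|B\|_2^2\geq 4\pi^2/L^2\qquad\mbox{for reducible }A. \label{barrier}
\end{equation}

If $A$ is irreducible, the operator $D_jD_j:H^1\to H^{-1}$ is Fredholm of index zero and has no kernel, so it is invertible. It depends polynomially on $A\in L^4$. The irreducible connections thus form an open set, on which the supremum is attained at the unique solution $\phi$ of (\ref{gauss}). On this set $V$ is smooth and equal to $E$, and
\begin{equation}
dV(A)\,a=\int\left[(B-\theta\phi)\cdot\epsilon_{ij}D_ia_j-(a_j\times\phi)\cdot D_j\phi\right]. \label{dV}
\end{equation}
The condition $dV=0$ is exactly (\ref{ampere}).

Critical points are smooth in a suitable gauge. Indeed, in a local Coulomb gauge \cite{uhl}, Eqs.~(\ref{gauss}) and (\ref{ampere}) express $\Delta\Phi$, for $\Phi=(A,\phi)$, through terms of the types $\partial\Phi$, $\Phi\,\partial\Phi$, $\Phi^2$ and $\Phi^3$. These lie in $L^p$ for all $p<2$, and elliptic bootstrapping applies. The transition functions between such gauges are then smooth as well.

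\emph{Compactness.} We measure tangent vectors with the gauge invariant norm $\|a\|_A^2=\|a\|_2^2+\|Da\|_2^2$. Suppose that $V(A^l)\to c<\infty$ and $\|dV(A^l)\|\to0$. We claim that $c$ is a critical value.

We may assume $A^l\rightharpoonup A$ in $H^1$. Then $V(A)\leq c$, so $A$ is irreducible by (\ref{barrier}). The inverses of $D^l_jD^l_j$ therefore converge in norm. Since $B^l\to B$ in $H^{-1}$, we get $\phi^l\to\phi$ in $H^1$. Passing to the limit in (\ref{dV}) for fixed smooth $a$ gives $dV(A)=0$.

Now take $a^l=A^l-A$, which is bounded in $H^1$ and tends to zero in $L^4$. Inserting $\epsilon_{ij}D^l_ia^l_j=B^l-B+a^l_1\times a^l_2$ in (\ref{dV}) gives
\[
o(1)=dV(A^l)\,a^l=\|B^l-B\|_2^2+o(1).
\]
Hence $V(A)=c$, as claimed.

\emph{Trial fields.} Fix a smooth unit section $n$ with $k=1$, and regard $n^\perp$ as a complex line bundle with complex structure $J$. Let $R_\alpha$ be the gauge transformation that rotates by the constant angle $\alpha$ about $n$. It fixes $\nabla$ and sends $w$ to $e^{i\alpha}w$. Let ${\cal F}_N$ be the class of continuous maps $\gamma$ from the unit sphere of $\mathbb{C}^N$ to the irreducible connections such that $\gamma(e^{i\alpha}z)=R_\alpha\gamma(z)$. Set
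\begin{equation}
E_N=\inf_{\gamma\in{\cal F}_N}\ \max_z V(\gamma(z)). \label{minimax}
\end{equation}

Choose smooth $L^2$-orthonormal sections $s_1,\dots,s_N$ of $n^\perp$. For $|z|=1$ prescribe
\begin{equation}
w_1=\sqrt{2\pi}\,(z_1s_1+\dots+z_Ns_N),\qquad w_2=-Jw_1,\qquad f=-|w_1|^2. \label{trial}
\end{equation}
This $f$ has flux $-2\pi$. It is the curvature of $\nabla_i=\nabla^0_i+\epsilon_{ij}\partial_j\sigma\,J$, where $\nabla^0$ is a fixed connection with curvature $f^0$ and $\Delta\sigma=f^0-f$. The resulting connection $\gamma(z)$ is continuous in $z$ and equivariant.

For these fields $v=0$, so (\ref{kin}) gives $b=-|w|^2$ and $\beta=\nabla_jw_j$. By (\ref{gn}), the field $\phi=\theta n$ solves the Gauss law exactly. It therefore maximizes the concave functional $S(\gamma(z),\cdot)$. Since $\int|w|^2=4\pi$,
\[
V(\gamma(z))=2\pi\theta^2+\tfrac12\|B\|_2^2 .
\]
This is finite, so $\gamma(z)$ is irreducible and $\gamma\in{\cal F}_N$. The construction does not involve $\theta$. If we perform it at $L=1$ and dilate, $\|B\|_2^2$ scales as $L^{-2}$. This proves the upper bound in (\ref{R1}).

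\emph{Lower bounds.} Let ${\cal K}$ be a gauge invariant set of irreducible connections, closed under weak $H^1$ limits, on which $\|B\|_2$ is bounded. We show that for large $N$ no $\gamma\in{\cal F}_N$ has its image in ${\cal K}$.

Consider the pseudometric
\[
d(A,A')=\inf_{U\ {\rm based}}\|U\cdot A-A'\|_4 .
\]
It is preserved by $R_\alpha$, and ${\cal K}$ is $d$-compact by Uhlenbeck's theorem.

For irreducible $A'$ one has $d(R_{\pi/2}A',A')>0$. Otherwise a minimizing sequence of $U$'s would be bounded in $W^{1,4}$, and a subsequence would converge uniformly. Its limit $U$ would make $UR_{\pi/2}$ a covariantly constant automorphism equal to a quarter turn at $x_*$. The antisymmetric part of this automorphism would be a nonzero covariantly constant adjoint section, contrary to irreducibility.

The real continuous function $\alpha\mapsto d(R_\alpha A',A')$ is thus not constant, and it has a nonzero Fourier coefficient of some order $m\geq1$. The function
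\[
h(A)=\int_0^{2\pi}e^{-im\alpha}\,d(R_\alpha A,A')\,d\alpha
\]
is $d$-continuous, is nonzero at $A'$, and obeys $h(R_\alpha A)=e^{im\alpha}h(A)$. By compactness, finitely many such functions $h_1,\dots,h_\nu$ have no common zero on ${\cal K}$.

If $\gamma\in{\cal F}_N$ has its image in ${\cal K}$, then $(h_1,\dots,h_\nu)\circ\gamma$ defines a nowhere vanishing section of a sum of $\nu$ line bundles over $\mathbb{CP}^{N-1}$. The Euler class of this sum is $\pm m_1\cdots m_\nu$ times the $\nu$-th power of the hyperplane class, and it is nonzero when $\nu<N$. Hence $N\leq\nu$, as required.

By (\ref{barrier}) and lower semicontinuity, this argument applies to ${\cal K}=\{V\leq c\}$ for any finite $c$. It follows that $E_N\to\infty$. It also applies to ${\cal K}=\{\|B\|_2^2\leq2\pi^2/L^2\}$, which after dilation depends on neither $L$ nor $\theta$. This gives $E_N\geq\pi^2/L^2$ for $N\geq N_0(\Lambda_0)$.

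\emph{The levels are critical.} Consider the equivariant flow
\[
\dot A=-\frac{{\rm grad}\,V}{\sqrt{1+\|{\rm grad}\,V\|_A^2}} .
\]
The Kato and Sobolev inequalities give $\|a\|_4\leq C\|a\|_A$ with $C$ independent of $A$. On a finite time interval $A$ thus stays bounded in $L^4$, and then $\dot A$ stays bounded in $H^1$. The trajectory has an $H^1$ limit with finite $V$, which is irreducible. The flow therefore exists for all positive times.

If $E_N$ were not a critical value, the compactness property would give $\kappa>0$ with $\|{\rm grad}\,V\|_A\geq\kappa$ wherever $|V-E_N|\leq\kappa$. In a finite time the flow would carry a family in ${\cal F}_N$ with $\max V\leq E_N+\kappa$ to one with $\max V\leq E_N-\kappa$, contradicting (\ref{minimax}). Thus each $E_N$ is the energy of a periodic solution, and statement 1) is proved.

\section{Flux and tension of the vortex lattices}

We now study an arbitrary periodic solution with $0<E\leq K\theta^2$, twisted or not. We choose units with $\theta=1$, take $L$ large, and put
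\[
r=|\phi|,\qquad \delta=(\log L)^{-1/4}.
\]
Constants $C$ depend only on $K$ and $\Lambda_0$. The aim is to show that $r$ stays away from zero and that $D\phi$ is uniformly small. The negative term in (\ref{bog}) can then be absorbed.

\emph{The magnetic energy does not concentrate.} By (\ref{stress}), $\partial_i(x_jT_{ij})=|B|^2$. Let $\ell$ be half the length of the shortest nonzero vector of $\Lambda$, so that $\ell$ is proportional to $L$. For any disc $\Omega_s$ of radius $s<\ell$,
\[
\int_{\Omega_s}|B|^2\leq s\oint_{\partial\Omega_s}T^{00}.
\]
Divide by $s$ and integrate from $2R$ to $\ell$, with $R=\sqrt L$. Whatever the center of the disc, the result is
\begin{equation}
\int_{\Omega_{2R}}|B|^2\leq\frac{K}{\log(\ell/2R)}\leq C\delta^4. \label{loc}
\end{equation}

\emph{The electric field is small in $L^4$.} No bound on $r$ is available yet, so we use
\[
X_j=\frac{D_j\phi}{\sqrt{M^2+r^2}},
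\]
with $M\geq1$ to be chosen. From (\ref{gauss}) and $[D_1,D_2]\phi=B\times\phi$,
\[
|D_jX_j|\leq|B|+|X|^2,\qquad |\epsilon_{ij}D_iX_j|\leq|B|+|X|^2 .
\]
Let $0\leq\chi\leq1$ equal $1$ on $\Omega_R$, with support in $\Omega_{2R}$ and $|\partial\chi|\leq2/R$. Put $I=\int_{\Omega_{2R}}|X|^2$, so that $I\leq2K/M^2$. Integration by parts gives the identity
\[
\int|DZ|^2=\int\left[|D_jZ_j|^2+|\epsilon_{ij}D_iZ_j|^2-2B\cdot(Z_1\times Z_2)\right].
\]
We apply it to $Z=\chi X$, and we apply the Sobolev inequality $\|u\|_2\leq\|\partial u\|_1$ to $u=\chi|X|^2$. With an absolute constant $c_0\geq1$, these give
\begin{eqnarray*}
\int\chi^2|DX|^2&\leq&c_0\left[\int\chi^2|B|^2+\int\chi^2|X|^4+\frac{I}{R^2}\right],\\
\int\chi^2|X|^4&\leq&c_0\,I\left[\int\chi^2|DX|^2+\frac{I}{R^2}\right].
\end{eqnarray*}
Choose $M^2=1+4c_0^2K$. Then $c_0^2I\leq\frac12$, and the quartic term can be moved to the left. With (\ref{loc}) we find $\int_{\Omega_R}|X|^4\leq C\delta^4I$. Summing over a cover of $\Sigma$ by discs $\Omega_R$ whose doubles have bounded overlap gives $\|X\|_4\leq C\delta$. Since $r_{\max}\geq1$ by (\ref{max}),
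\begin{equation}
\|D\phi\|_4\leq C\delta\,r_{\max}. \label{L4}
\end{equation}

\emph{The length of $\phi$ is almost constant.} Put $q=r^2/2$ and $p=q-\phi\cdot B$. Equation (\ref{ampere}) implies $\phi\cdot D_j(B-\phi)=0$. Together with (\ref{gauss}), this gives
\begin{equation}
\partial_jp=-B\cdot D_j\phi,\qquad (1-\Delta)q=p-|D\phi|^2. \label{pq}
\end{equation}
Let $\bar p$ be the mean of $p$. The Poincar\'e-Sobolev inequality $\|p-\bar p\|_4\leq C\|\partial p\|_{4/3}$ is dilation invariant, so
\[
\|p-\bar p\|_4\leq C\|B\|_2\|D\phi\|_4\leq C\delta\,r_{\max}.
\]
The kernel $G$ of $(1-\Delta)^{-1}$ on $\Sigma$ is positive with $\|G\|_1=1$. Parseval's formula gives $\|G\|_2\leq C$ for $L\geq1$, and hence also $\|G\|_{4/3}\leq C$. It follows from (\ref{pq}) that
\[
|q-\bar p|\leq\|G\|_{4/3}\|p-\bar p\|_4+\|G\|_2\|D\phi\|_4^2\leq C\delta\,r_{\max}^2 .
\]
For large $L$ we conclude that
\begin{equation}
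r_{\min}\geq(1-C\delta)\,r_{\max}\geq\tfrac34. \label{flat}
\end{equation}

The unit section $n=\phi/r$ is therefore smooth, and the formulas of Sec.~II apply. By (\ref{cubic}), $w$ is not identically zero, so (\ref{sum}) gives $k\geq1$. Since $|v|^2\leq2|w|^2$, it also gives
\begin{equation}
\pi k\leq\int r|w|^2\leq\frac{2K}{r_{\min}}. \label{charge}
\end{equation}
With (\ref{flat}), this shows that $r_{\max}\leq C$.

\emph{The electric field is uniformly small.} Equation (\ref{ampere}) now gives $|DB|\leq C|D\phi|$. Thus $|B|$ is bounded in $L^2$ and its gradient is bounded in $L^4$. Morrey's inequality on unit discs gives $|B|\leq C$. Differentiating (\ref{gauss}), we have
\[
D_jD_j(D_i\phi)=D_iB+(D_jF_{ji})\times\phi+2F_{ji}\times D_j\phi .
\]
The right side is bounded by $C|D\phi|$, so $\Delta|D\phi|^2\geq-C|D\phi|^2$. The mean value inequality for subsolutions on unit discs gives $\sup|D\phi|^2\leq C\|D\phi\|_4^2$. By (\ref{L4}) and (\ref{flat}),
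\begin{equation}
|w|+|v|\leq C\delta. \label{small}
\end{equation}

\emph{The energy bound.} The part of (\ref{ampere}) orthogonal to $n$ is
\[
\nabla_i\beta+(b-r)w_i=-r^2\epsilon_{ij}Jw_j .
\]
Combining its two components gives the first equation below. The second follows from (\ref{kin}) and (\ref{gn}):
\begin{eqnarray}
(\nabla_2+J\nabla_1)\beta&=&(r^2+r-b)\,v, \label{d1}\\
(\nabla_2-J\nabla_1)v&=&-\frac{r-1}{r}\,\beta-\frac2r\,\partial_jr\,w_j. \label{d2}
\end{eqnarray}
Multiply (\ref{d1}) by $v/r^2$, integrate by parts and use (\ref{d2}). The result is
\begin{equation}
\int\left(1+\frac1r-\frac{b}{r^2}\right)|v|^2=
\int\left[\frac{r-1}{r^3}|\beta|^2+\frac{2}{r^3}\,\beta\cdot\left(\partial_jr\,w_j+\partial_2r\,v-\partial_1r\,Jv\right)\right].
\end{equation}
The maximum of $(r-1)/r^3$ is $4/27$. Using (\ref{flat}) and (\ref{small}) in the cubic terms, we get
\[
\int|v|^2\leq\frac{4}{27}\int|B|^2+C\delta\int\left(|B|^2+|\partial r|^2+|v|^2\right).
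\]
For large $L$ this implies $\int|v|^2\leq\frac12\int(|B|^2+|\partial r|^2)$, and (\ref{bog}) becomes
\begin{equation}
E\geq2\pi k+\frac14\int\left(|B|^2+|\partial r|^2\right)+\frac12\int(r-1)^2|w|^2. \label{final}
\end{equation}
Finally, (\ref{gn}) and (\ref{charge}) give $-\int b=\int r|w|^2\geq\pi k$, so $\int|B|^2\geq\pi^2k^2/L^2$. Restoring $\theta$ yields (\ref{R2}), and statement 2) is proved.

\emph{The lattices of unit flux.} Take $K=3\pi$ and $L$ large. A periodic solution with $E>0$ either has $E>3\pi$ or obeys (\ref{R2}). In both cases it satisfies the lower bound in (\ref{R3}). The upper bound is (\ref{R1}) with $N=N_0$.

For fixed $N$ and large $L$ we have $E_N<3\pi$, so (\ref{R2}) forces $k=1$. By (\ref{R1}), the integrals in (\ref{final}) are then $O(L^{-2})$. Since $\int|w|^2\geq1/C$ by (\ref{charge}), and $r$ is almost constant by (\ref{flat}), it follows that $r\to1$ uniformly. Also $\int|v|^2=O(L^{-2})$, and (\ref{sum}) gives $\int|w|^2\to4\pi$.

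The charged gluons are thus condensed in the circular polarization $w_2-Jw_1$. This field is a section of $n^\perp$, whose Euler number is $\pm1$. It must therefore vanish somewhere in each cell, with total winding number $\pm1$. These zeros are the vortices.

It remains to identify the periods. On the plane, choose a gauge in which $n$ is constant. Suppose a translation $t$ preserves the solution up to a static gauge transformation, which must be a rotation about $n$. Let $s\in\Lambda$ be independent of $t$. The two ways of relating $w(x+t+s)$ to $w(x)$ differ by a rotation whose angle is the flux of $f$ through the parallelogram spanned by $t$ and $s$. Since $w\not\equiv0$, this flux lies in $2\pi\mathbb{Z}$.

The function $f$ has periods $t$ and $s$, and its mean over the plane is $-2\pi/L^2$. Hence $t_1s_2-t_2s_1\in L^2\mathbb{Z}$ for every $s\in\Lambda$, which means that $t\in\Lambda$. This completes the proof of statement 3).

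\section{Conclusions}

Yang-Mills theory with a space-like Chern-Simons term has no smooth isolated static vortex of finite tension along $\theta_\mu$. It does have infinitely many smooth periodic solutions for every $\theta\neq0$ and every transverse lattice. By embedding $su(2)$, such solutions exist for every compact non-Abelian gauge group.

For large cells, $A_0$ takes the place of a Higgs field. In the solutions of lowest tension its length tends to $\theta$, and its direction selects a $U(1)$ subgroup with one flux quantum per cell. The Gauss law then fixes the amount of charged condensate. The tension per vortex tends to $2\pi\theta^2/g^2$ for every lattice shape, and involves no cutoff or free amplitude. By (\ref{loc}) and (\ref{small}) the fields spread out as the cell grows, so these vortices are not tubes of width $1/\theta$.

The flux and the exact periods have been determined only for large $\theta L$, and the minimality in (\ref{R3}) refers to static, $x^3$-independent fields with $A_3=0$. The solutions come from a minimax principle, and their dynamical stability remains open.

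\end{document}
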